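# Sharp almost sure asymptotics for the front of a catalytic branching random walk on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulinskaya proved that a supercritical catalytic branching random walk on $\mathbb Z^d$ spreads linearly, with a deterministic convex front and an almost sure error $o(t)$. We determine this error under the $L\log L$ condition. For the farthest particle we prove an integral test for the upper envelope and, for $d\ge2$, find the lower envelope up to $o(1)$. For the nearest vacant site we find the lower envelope and, for $d\ge2$, the upper envelope, both up to $o(1)$. This gives the exact rate in the shape theorem in Hausdorff distance. We also prove a Cox limit theorem at the front and show that the $L\log L$ condition is necessary.

## 1. Introduction

### 1.1. The model

Let $S$ be an irreducible continuous-time random walk on $\mathbb Z^d$, $d\ge1$, with translation invariant generator $Q=(q(x,y))$ and jump rate $q=-q(0,0)$. No symmetry is assumed. Suppose that
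$$H(s)=\sum_z q(0,z)e^{\langle s,z\rangle}$$
is finite for all $s\in\mathbb R^d$. Let $W\subset\mathbb Z^d$ be a finite set of catalysts.

We start with one particle at $x_0$. Particles move as independent copies of $S$. In addition, a particle at $w\in W$ is replaced at rate $b_w\ge0$ by $\xi_w$ particles at $w$, where $\xi_w\in\{0,1,\dots\}$ and $\mathbb E\xi_w<\infty$. This is the model of [B18], with $b_{w_k}=\alpha_k\beta_k$. Let $\mu_t(x)$ and $\mu_t(D)$ be the numbers of particles at the site $x$ and in the set $D$ at time $t$. Let $\mathcal I$ be the event that $W$ is occupied at arbitrarily large times.

We assume throughout that the process is supercritical, with Malthusian parameter $\nu>0$. By [B15a, Theorem 1], there are constants $c(x,y),c(x)\in(0,\infty)$ such that
$$\mathbb E_x\mu_t(y)\sim c(x,y)e^{\nu t},\qquad \mathbb E_x\mu_t(\mathbb Z^d)\sim c(x)e^{\nu t}.\tag{1}$$
The number $\nu$ is the value of $\lambda$ at which the Perron root of a certain finite matrix equals $1$ [B18, §2]. That Perron root is strictly decreasing in $\lambda$ and jointly continuous in $\lambda$ and the means $\mathbb E\xi_w$. Hence supercriticality is an open condition on the means, and $\nu$ depends continuously on them.

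The $L\log L$ condition is
$$\mathbb E[\xi_w\log^+\xi_w]<\infty\quad\text{for all }w\text{ with }b_w>0.\tag{L}$$

Put
$$\mathcal R=\{r:H(r)=\nu\},\qquad h(x)=\max_{r\in\mathcal R}\langle r,x\rangle,\qquad \kappa=\frac{d-1}2 .$$
The propagation front of [B18] is the surface $\{h=\nu\}$. Let $\Sigma=\{h=1\}$ and $\theta(x)=x/h(x)$. Define the measure $\sigma$ on $\Sigma$ by $dx=\rho^{d-1}d\rho\,\sigma(d\theta)$ for $x=\rho\theta$.

For $U\subset\Sigma$ let $\mathcal C_U=\{0\}\cup\{x\in\mathbb Z^d\setminus\{0\}:\theta(x)\in U\}$. The *outer* and *inner radii* of the population in this cone are
$$R_t^+(U)=\max\{h(x):x\in\mathcal C_U,\ \mu_t(x)>0\},\qquad R_t^-(U)=\min\{h(x):x\in\mathcal C_U,\ \mu_t(x)=0\},$$
with $\max\emptyset=-\infty$. We write $R_t^\pm=R_t^\pm(\Sigma)$.

### 1.2. Previous results

The main theorem of Bulinskaya [B18] says that $\limsup R_t^+/t\le\nu$ a.s., and that $R_t^+/t\to\nu$ a.s. on $\mathcal I$. She also showed that every point of the front is a limit of rescaled particle positions. The one-dimensional result, in discrete time, is due to Carmona and Hu [CH], who also found the limit laws of the maximum for one catalyst.

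The finest result I know for this model with $d\ge2$ is [B19]. Under (L), and for one fixed $r\in\mathcal R$, it gives the asymptotic law of $\max\{\langle r,x\rangle:\mu_t(x)>0\}-\nu t$. This half-space statistic has no logarithmic correction, and its law oscillates when $r$ is proportional to an integer vector.

More is known for branching Brownian motion with localized branching.

- Lalley and Sellke [LS] found the limit law of the maximum for $d=1$. Nishimori and Shiozawa [NS] found the limit law of the maximal norm for all $d$, under a second moment condition. Their centring has the analogue of the term $+\kappa\log t$ below.
- Nishimori [N] proved mixed Poisson limits near the frontier for $d\le2$. Hebbar and Koralov [HK] proved them for binary branching in all dimensions, in particular in bounded windows at the analogue of the level $\nu t-\kappa\log t$.
- The results in the first two items are distributional. An almost sure second-order result was proved by Bocharov [Bo], for $d=1$, binary branching and one point catalyst. In our normalization it reads $\limsup (R_t-\nu t)/\log t=1$ and $\liminf (R_t-\nu t)/\log\log t=-1$, where $R_t$ is the rightmost position.

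### 1.3. New results

Let $V(w)=b_w(\mathbb E\xi_w-1)$ on $W$ and $V=0$ elsewhere, and put $A=Q+V$. We show below that there are positive $\varphi,\psi\in\ell^2(\mathbb Z^d)$ with $A\varphi=\nu\varphi$, $\psi A=\nu\psi$ and $\langle\psi,\varphi\rangle=1$, and that
$$M=\lim_{t\to\infty}e^{-\nu t}\langle\mu_t,\varphi\rangle$$
exists a.s. Under (L), $\{M>0\}=\mathcal I$ a.s.

For $x\neq0$ let $r(x)$ be the unique maximizer in the definition of $h(x)$. For $\theta\in\Sigma$ write $r=r(\theta)$, $v=\nabla H(r)$, $\Gamma=\nabla^2H(r)$, and set
$$a(\theta)=\Big(\frac{\langle r,v\rangle}{2\pi}\Big)^{\kappa}\,\frac{\sum_w\psi(w)V(w)e^{\langle r,w\rangle}}{\sqrt{\det\Gamma\,\langle v,\Gamma^{-1}v\rangle}} .\tag{2}$$
This function is continuous and strictly positive (Lemma 6). From now on $U$ is a nonempty relatively open subset of $\Sigma$ with $\sigma(\partial U)=0$, for example $U=\Sigma$. Put
$$c_U=\int_Ua\,d\sigma,\qquad a_U=\inf_Ua .$$

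**Theorem 1.** *Assume (L). Each of the following statements holds a.s. on $\mathcal I$.*

**(a)** *Let $f:[1,\infty)\to\mathbb R$ be nondecreasing. Then*
$$R_t^+(U)>\nu t+\kappa\log t+f(t)\ \text{ for arbitrarily large }t\quad\Longleftrightarrow\quad\int_1^\infty e^{-f(t)}dt=\infty .$$

**(b)** *If $d\ge2$, then*
$$\liminf_{t\to\infty}\big(R_t^+(U)-\nu t-\kappa\log(\nu t)+\log\log t\big)=\log(c_UM).$$
*If $d=1$, this lower limit is finite.*

**(c)** *Let $\Delta_t=R_t^-(U)-\nu t+\kappa\log(\nu t)+\log\log t$. Then*
$$\liminf_{t\to\infty}\Delta_t=\log\frac{a_UM}{d}\quad(d\ge1),\qquad\limsup_{t\to\infty}\Delta_t=\log\frac{a_UM}{d-1}\quad(d\ge2).$$

*Moreover, for $d\ge2$, $\Delta_t\to\log\frac{a_UM}{d-1}$ in probability on $\mathcal I$.*

**Corollary 2 (exact rate in the shape theorem).** *Assume (L). Let $\mathsf d_t$ be the Euclidean Hausdorff distance between the set of sites occupied at time $t$ and the convex body $\{h\le\nu t\}$. Let $r_*=\min_{r\in\mathcal R}|r|$. Then, a.s. on $\mathcal I$,*
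$$\liminf_{t\to\infty}\frac{\mathsf d_t}{\log t}=\frac{d-1}{2r_*},\qquad\limsup_{t\to\infty}\frac{\mathsf d_t}{\log t}=\frac{d+1}{2r_*}.$$

The next two theorems need only the hypotheses of [B18].

**Theorem 3.** *Let $F_t:\mathbb Z^d\to[0,\infty]$ be deterministic functions with $\sup_te^{\nu t}\psi(\{F_t>0\})<\infty$. Put $\lambda_t=e^{\nu t}\sum_x\psi(x)(1-e^{-F_t(x)})$. For every event $E$ determined by $(\mu_s)_{s\ge0}$,*
$$\mathbb E\big[1_Ee^{-\langle\mu_t,F_t\rangle}\big]-\mathbb E\big[1_Ee^{-M\lambda_t}\big]\to0 .\tag{3}$$
*In particular:*

**(a)** *Let $d\ge2$ and assume (L). The point process $\sum_{x\ne0}\mu_t(x)\delta_{(\theta(x),\,h(x)-\nu t-\kappa\log(\nu t))}$ converges in law, jointly with $M$, to a Cox process with intensity $Ma(\theta)\sigma(d\theta)e^{-y}dy$. Also*
$$\mathbb P\big(R_t^+(U)\le\nu t+\kappa\log(\nu t)+\log(c_UM)+y\ \big|\ \mathcal I\big)\to\exp(-e^{-y}).$$

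**(b)** *If (L) fails, then $R_t^+-\nu t-\kappa\log t\to-\infty$ in probability, for every $d\geq1$. Thus (L) is necessary for this centring.*

**Theorem 4.** *If $f$ is nondecreasing and $\int_1^\infty e^{-f}<\infty$, then a.s. $R_t^+\le\nu t+\kappa\log t+f(t)$ for all large $t$. Moreover $R_t^-/t\to\nu$ a.s. on $\mathcal I$.*

Theorem 4 contains Theorems 1 and 2 of [B18]. To my knowledge, Theorem 1 and Corollary 2 are new in every dimension, and for $d\ge2$ they have no precedent even for the Brownian models. For $d=1$, parts (a) and (b) are sharper than the lattice analogue of [Bo]. Theorem 3 is the anisotropic lattice counterpart of the limit laws in [NS, N, HK], under the optimal moment condition. It shows that for $d\ge2$ the lattice oscillations of [CH, B19] disappear when distance is measured by $h$.

The proofs rest on a pathwise coupling. The particles outside $W$ are realized as the points of one Poisson system of independent walks, with individual time shifts that converge to $\nu^{-1}\log M$. Comparison with a Poisson system of exponentially growing birth rate goes back to Lalley and Sellke [LS]. Our coupling holds for all large times at once, so it yields almost sure results without second moments.

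Below, $c$ and $C$ are positive constants that may change from line to line.

## 2. Analytic preliminaries

By irreducibility, $\nabla^2H$ is positive definite and $H(s)\to\infty$ as $|s|\to\infty$. So $\{H\le\nu\}$ is a smooth, strictly convex, compact body with $0$ in its interior. Its support function $h$ is subadditive, is comparable to $|x|$, and is $C^1$ away from $0$ with $\nabla h(x)=r(x)$. Each $x\ne0$ is a positive multiple of $\nabla H(r(x))$, so $\theta\mapsto r(\theta)$ is a continuous bijection from $\Sigma$ to $\mathcal R$. As $|x|\to\infty$, uniformly for bounded $z$,
$$h(x+z)-h(x)-\langle r(x),z\rangle\to0,\qquad\theta(x+z)-\theta(x)\to0.\tag{4}$$

Strict convexity and $H(0)=0$ give $\langle r,\nabla H(0)\rangle<\nu<\langle r,\nabla H(r)\rangle$ on $\mathcal R$. Thus the drift $v_0=\nabla H(0)$ satisfies $h(v_0)<\nu$. Fix $\nu'\in(h(v_0),\nu)$. Then
$$\mathbb P\Big(\sup_{u\le s}h(S_u-S_0)>\nu's\ \text{ for some }s\ge s_0\Big)\le Ce^{-cs_0}.\tag{5}$$
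To see this, use $h(S_u-S_0)\le uh(v_0)+C|S_u-S_0-uv_0|$, apply the exponential maximal inequality to each coordinate, and sum over integer $s$.

By the law of large numbers, any single walk, shifted in time by any bounded amount, lies in $\{h\le\nu't\}$ at all large times $t$. We express this by saying that *single walks are slow*.

**Lemma 5.** *There are positive $\varphi,\psi\in\ell^2$ with $A\varphi=\nu\varphi$, $\psi A=\nu\psi$ and $\langle\psi,\varphi\rangle=1$. The matrix $P(x,y)=\varphi(x)\psi(y)$ satisfies $\|e^{t(A-\nu)}-P\|_{\ell^2\to\ell^2}\le Ce^{-ct}$.*

*Proof.* We have $\mathbb E_x\mu_t(y)=e^{tA}(x,y)$. The convolution operator $Q$ is bounded with spectrum in $\{\operatorname{Re}z\le0\}$, and $V$ has finite rank. By the analytic Fredholm theorem, the spectrum of $A$ in $\{\operatorname{Re}z>0\}$ consists of isolated eigenvalues of finite algebraic multiplicity. So for some $\nu_1\in(0,\nu)$,
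$$e^{tA}=\sum_{\operatorname{Re}z>\nu_1}e^{zt}P_z(t)+O(e^{\nu_1t}),$$
where the sum is finite and the $P_z$ are operator-valued polynomials.

By (1), every entry of $e^{t(A-\nu)}$ converges to a positive limit. Hence the only term with $\operatorname{Re}z\ge\nu$ is $e^{\nu t}P$, where $P$ is a projection with strictly positive entries and $AP=PA=\nu P$.

If $g=Pg$ is real, then $P|g|-|g|$ is nonnegative and is annihilated by $P$. Hence $P|g|=|Pg|$, so $g$ has constant sign. Therefore $P$ has rank one. ∎

The next lemma rests on Green function asymptotics of Ney–Spitzer type [NSp], which we prove in the form needed.

**Lemma 6.** *The function $a$ in (2) is continuous and positive, and*
$$\psi(x)=(1+o(1))\,a(\theta(x))\,h(x)^{-\kappa}e^{-h(x)}\qquad\text{as }|x|\to\infty .$$

*Proof.* Let $p_t(x)=\mathbb P_0(S_t=x)$ and $G(x)=\int_0^\infty e^{-\nu t}p_t(x)dt$. The equation $\psi(\nu-Q)=\psi V$ gives
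$$\psi(x)=\sum_w\psi(w)V(w)G(x-w).\tag{6}$$

The tilted law $p^s_t(x)=e^{\langle s,x\rangle-tH(s)}p_t(x)$ has characteristic function $e^{t(H(s+i\vartheta)-H(s))}$. By irreducibility, $\operatorname{Re}(H(s+i\vartheta)-H(s))\le-c|\vartheta|^2$ on $[-\pi,\pi]^d$, uniformly for bounded $s$. Fourier inversion gives $p^s_t(x)\le C(1+t)^{-d/2}$ and the local limit theorem
$$p_t^s(x)=\frac{\exp(-\langle z,\Gamma_s^{-1}z\rangle/2t)}{(2\pi t)^{d/2}\sqrt{\det\Gamma_s}}+o(t^{-d/2}),\qquad z=x-t\nabla H(s),\quad\Gamma_s=\nabla^2H(s).$$
Both estimates are uniform in $x$ and in bounded $s$.

Let $r=r(x)$, $v=\nabla H(r)$ and $\tau=h(x)/\langle r,v\rangle$. Then $x=\tau v$ and $G(x)=e^{-h(x)}\int_0^\infty p_t^r(x)dt$. For $|\lambda|\le1$,
$$p_t^r(x)=p_t^{(1+\lambda)r}(x)\,e^{-\lambda\langle r,x\rangle+t(H((1+\lambda)r)-\nu)}\le C(1+t)^{-d/2}e^{\lambda(t-\tau)\langle r,v\rangle+Ct\lambda^2}.$$
Taking $\lambda$ to be a small positive multiple of $(\tau-t)/(\tau+t)$ gives
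$$p^r_t(x)\le C(1+t)^{-d/2}e^{-c(t-\tau)^2/(t+\tau)}.$$
So the times $t\notin[\tau/2,2\tau]$ contribute $O(e^{-c\tau})$ to the integral. For the other times, substitute $t=\tau+u\sqrt\tau$ and use dominated convergence. Uniformly in direction, this gives
$$G(x)\sim e^{-h(x)}(2\pi\tau)^{-\kappa}\big(\det\Gamma_r\,\langle v,\Gamma_r^{-1}v\rangle\big)^{-1/2}.$$
By (4), $G(x-w)/G(x)-e^{\langle r,w\rangle}\to0$. In view of (6), it remains to prove that $\sum_w\psi(w)V(w)e^{\langle r,w\rangle}>0$ for all $r\in\mathcal R$. This needs an argument because $V=V^+-V^-$ may change sign.

The walk with kernel $p^r_t$ has the finite Green function $e^{\langle r,z\rangle}G(z)$. Hence $j(x)=\mathbb E^r_x\exp(-\int_0^\infty V^-(S_t)dt)$ is positive. Put $g(x)=e^{\langle r,x\rangle}j(x)$. Taking expectations in the identity
$$1-e^{-\int_0^\infty V^-(S_u)du}=\int_0^\infty V^-(S_t)\,e^{-\int_t^\infty V^-(S_u)du}\,dt$$
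gives
$$e^{\langle r,x\rangle}=g(x)+\sum_wG(w-x)V^-(w)g(w).$$
Multiply by $\psi(x)V(x)$, sum over $x$, and use (6):
$$\sum_x\psi(x)V(x)e^{\langle r,x\rangle}=\sum\psi Vg+\sum\psi V^-g=\sum\psi V^+g .$$
This is positive, since $V^+\not\equiv0$ by (6). ∎

**Lemma 7.** **(i)** *The shell $\{\rho<h\le\rho+1\}$ contains at most $C(1+\rho)^{d-1}$ sites. There is $L$ such that, for every nonempty open $U'\subset\Sigma$ and all large $\rho$, the set $\mathcal C_{U'}\cap\{\rho<h\le\rho+L\}$ contains at least $c(U')\rho^{d-1}$ sites.*

**(ii)** *If $d\ge2$, then $m_\rho=\rho^{1-d}\sum_{x\in\mathbb Z^d\setminus\{0\}}\delta_{(\theta(x),h(x)-\rho)}$ converges vaguely on $\Sigma\times\mathbb R$ to $\sigma\otimes dy$ as $\rho\to\infty$.*

*Proof.* For (i), attach a unit cube to each site and compare volumes.

By (i), the family $(m_\rho)_{\rho\geq1}$ is vaguely relatively compact. Let $m$ be a limit along a sequence $\rho\to\infty$, and put $T_z(\theta,y)=(\theta,y+\langle r(\theta),z\rangle)$. For continuous compactly supported $F$, (4) gives
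$$\rho^{1-d}\sum_xF\big(\theta(x+z),h(x+z)-\rho\big)-m_\rho(F\circ T_z)\to0,$$
uniformly for bounded $z$. For $z\in\mathbb Z^d$ the first term equals $m_\rho(F)$. Its integral over $z\in[0,1)^d$ is $\rho^{1-d}\int_{\mathbb R^d}F(\theta(x),h(x)-\rho)dx$, which tends to $\int F\,d\sigma\,dy$. Therefore
$$(T_z)_*m=m\quad(z\in\mathbb Z^d),\qquad\int_{[0,1)^d}(T_z)_*m\,dz=\sigma\otimes dy.\tag{7}$$

Let $\Sigma_0$ be the set of $\theta$ for which the group $\langle r(\theta),\mathbb Z^d\rangle$ is not dense in $\mathbb R$. For such $\theta$, $r(\theta)$ is proportional to an integer vector, so $\Sigma_0$ is countable. As $d\ge2$, we have $\sigma(\Sigma_0)=0$. The second identity in (7) then gives $m(\Sigma_0\times\mathbb R)=0$.

Disintegrate $m$ over $\Sigma$. By the first identity, almost every fibre is a Radon measure on $\mathbb R$ invariant under a dense group of translations. It is therefore a multiple of Lebesgue measure. Hence $(T_z)_*m=m$ for all $z\in\mathbb R^d$, and the second identity gives $m=\sigma\otimes dy$. ∎

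Write $D_U(\rho)=\mathcal C_U\cap\{h>\rho\}$. Lemmas 6 and 7(i) give, for all $d$ and all large $\rho$,
$$\psi(D_U(\rho))\asymp\psi\big(D_U(\rho)\setminus D_U(\rho+L)\big)\asymp\rho^\kappa e^{-\rho}.\tag{8}$$
Now let $d\ge2$, and let $F$ be bounded, continuous $\sigma\otimes dy$-a.e., and zero for $y$ below some level. Lemmas 6 and 7(ii), with (8) controlling large $y$, give
$$\rho^{-\kappa}e^{\rho}\sum_x\psi(x)F(\theta(x),h(x)-\rho)\to\int F(\theta,y)\,a(\theta)e^{-y}\,\sigma(d\theta)\,dy .\tag{9}$$
In particular, $\psi(D_U(\rho))\sim c_U\rho^\kappa e^{-\rho}$ for $d\ge2$.

## 3. The strong law near the catalysts

We use the following zero-one principle twice. Let $\zeta_n$ be the first time $t\ge n$ at which $W$ is occupied.

**(Z)** *Let $E\in\mathcal F_\infty$ and $p>0$. If $\mathbb P(E\mid\mathcal F_{\zeta_n})\ge p$ on $\{\zeta_n<\infty\}$ for all $n$, then $E$ holds a.s. on $\mathcal I$.*

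Indeed, by Lévy's theorem these conditional probabilities converge a.s. to $1_E$.

Results like the next lemma are well known; see [AH, B15b, BBC]. We give a short proof under our exact hypotheses, using the classical Kesten–Stigum truncation.

**Lemma 8.** *A.s., $e^{-\nu t}\mu_t\to M\psi$ in $\ell^2$, with $M<\infty$. If (L) holds, then $\{M>0\}=\mathcal I$ a.s. If (L) fails, then $M=0$ a.s.*

*Proof.* Regard $Y_t=e^{-\nu t}\mu_t$ as a row vector. Call a branching at time $s$ *large* if it produces more than $e^{\nu s}$ particles. Put $\eta_w(s)=b_w\mathbb E[\xi_w-1;\ \xi_w>e^{\nu s}]$, which is nonnegative and tends to $0$. Then
$$Y_t=Y_0+\int_0^tY_s(A-\nu)\,ds+X_t+J_t-\int_0^t\sum_w\eta_w(s)Y_s(w)\delta_w\,ds.\tag{10}$$
Here $J$ is the sum of the jumps of $Y$ caused by large branchings, and the $\ell^2$-valued martingale $X$ is the compensated sum of all other jumps. By (1),
$$\sup_t\mathbb E\|X_t\|^2\le C\int_0^\infty e^{-\nu s}\Big(1+\sum_w\mathbb E[\xi_w^2;\ \xi_w\le e^{\nu s}]\Big)ds\le C\Big(1+\sum_w\mathbb E\xi_w\Big).$$
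So $X_t$ converges a.s. The expected number of large branchings is at most $C\sum_w\int_0^\infty e^{\nu s}\mathbb P(\xi_w>e^{\nu s})ds<\infty$. So $J_t$ is eventually constant.

Pairing (10) with $\varphi$ gives
$$M_t:=\langle Y_t,\varphi\rangle=\varphi(x_0)+\langle X_t+J_t,\varphi\rangle-K_t,\qquad K_t=\int_0^t\sum_w\varphi(w)\eta_w(s)Y_s(w)\,ds.$$
Since $M_t\ge0$ and $K$ is nondecreasing, $K_\infty<\infty$ and $M_t$ has a finite limit $M$. In particular $Y_s(w)\le M_s/\varphi(w)$ is bounded.

Let $\Phi_t=e^{t(A-\nu)}-P$ and $Z_t=X_t+J_t-X_\infty-J_\infty$, so that $Z_t\to0$. Solve (10) by variation of constants and integrate by parts, pathwise:
$$Y_t-M_t\psi=(Y_0-Z_0)\Phi_t+Z_t\Phi_0+\int_0^t\Big(Z_s(A-\nu)-\sum_w\eta_w(s)Y_s(w)\delta_w\Big)\Phi_{t-s}\,ds .$$
The bracket tends to $0$ and $\|\Phi_t\|\le Ce^{-ct}$. Hence $Y_t\to M\psi$. This also shows that $\{M>0\}\subset\mathcal I$ a.s.

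Condition (L) is equivalent to $\sum_w\int_0^\infty\eta_w(s)ds<\infty$. If it fails, then $K_\infty<\infty$ and $Y_s(w)\to M\psi(w)$ force $M=0$. If it holds, then $\mathbb E\langle J_\infty,\varphi\rangle=\mathbb EK_\infty<\infty$, so $\mathbb EM=\varphi(x_0)>0$. In that case apply (Z) to $E=\{M>0\}$, with $p=\min_{w\in W}\mathbb P_w(M>0)$. ∎

## 4. The Poisson coupling

### 4.1. Construction

For $w\in W$ let $n_w=\sum_{z\ne w}q(w,z)\mathbb P_z$, a measure of mass $q$ on random walk paths. Take the following independent objects:

- a walk started at $x_0$;
- for each $w$, a Poisson process $\Pi_w$ of pairs $(\ell,S)$, $\ell>0$, with intensity $d\ell\otimes n_w$;
- for each $w$, a Poisson process $\Pi'_w$ of pairs $(\ell,k)$, $\ell>0$, with intensity $b_w\,d\ell\otimes\operatorname{Law}(\xi_w)$.

The initial particle follows the first walk until it is in $W$. Each catalyst has a clock $\ell_w(t)=\int_0^t\mu_s(w)ds$. When this clock reaches the first coordinate of a point $(\ell,S)\in\Pi_w$, one particle leaves $w$, jumps to $S_0$, and follows $S$ until the time $\tau_W=\inf\{u\ge0:S_u\in W\}$. It then joins the particles at the catalyst it has reached. When the clock reaches a point $(\ell,k)\in\Pi'_w$, one particle at $w$ is replaced by $k$ particles.

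This is the usual random time change construction [EK, Ch. 6]. Jumps from $w$ to $z$ occur at rate $\mu_t(w)q(w,z)$, branchings at $w$ occur at rate $\mu_t(w)b_w$, and the particles outside $W$ move as independent walks. There is no explosion because the offspring means are finite. So $(\mu_t)$ has the required law, and we work with this version.

To each point $(\ell,S)\in\Pi_w$ assign the *ideal birth time*
$$s'=\nu^{-1}\log\big(\nu\ell/\psi(w)\big)\in\mathbb R .$$
Define its *trajectory* by $\omega(u)=S_{u-s'}$ for $s'\le u<s'+\tau_W$, and $\omega(u)=\dagger$ (a cemetery state) otherwise. The pairs $(s',S)$, which we also call trajectories, form a Poisson process $\Pi$ with intensity
$$\Lambda=e^{\nu s'}ds'\otimes\sum_w\psi(w)n_w .$$
The trajectories born before any fixed time have finite $\Lambda$-measure.

### 4.2. Properties of the Poisson system

For $D\subset\mathbb Z^d\setminus W$, $u\in\mathbb R$ and $\varepsilon\in(0,1]$, define two sets of trajectories:

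- $\mathrm{Stay}_\varepsilon(u,D)$: those that sit at a single site of $D$ throughout $[u-\varepsilon,u+\varepsilon]$;
- $\mathrm{Hit}_\varepsilon(u,D)$: those that are in $D$ at some time in $[u-\varepsilon,u+\varepsilon]$.

**Lemma 9.** *We have $\Lambda(\omega(u)\in D)=e^{\nu u}\psi(D)$. With $C$ depending only on $\nu$ and $q$,*
$$e^{-C\varepsilon}e^{\nu u}\psi(D)\le\Lambda(\mathrm{Stay}_\varepsilon(u,D))\le\Lambda(\mathrm{Hit}_\varepsilon(u,D))\le e^{C\varepsilon}e^{\nu u}\psi(D).\tag{11}$$

*Proof.* Let $Q'$ be the generator of the walk killed on $W$. Outside $W$, the equation $\psi A=\nu\psi$ reads $\psi|_{W^c}(\nu-Q')=\sum_w\psi(w)q(w,\cdot)$. Hence, for $x\notin W$,
$$\psi(x)=\sum_w\psi(w)\int_0^\infty e^{-\nu s}\,n_w(S_s=x,\ s<\tau_W)\,ds .$$
This is the first claim. It gives $\Lambda(\mathrm{Stay}_\varepsilon(u,D))=e^{-2q\varepsilon}e^{\nu(u-\varepsilon)}\psi(D)$.

Under $\Lambda$, entrances to $x$ at time $s$, including births at $x$, have rate $e^{\nu s}\sum_{y\ne x}\psi(y)q(y,x)=(\nu+q)e^{\nu s}\psi(x)$. Therefore
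$$\Lambda(\mathrm{Hit}_\varepsilon(u,D))\le\big(1+2\varepsilon(\nu+q)\big)e^{\nu(u+\varepsilon)}\psi(D).\qquad∎$$

The next lemma provides independence. Define the *front zone*
$$\mathcal Z=\{(u,x):u\ge2,\ |h(x)-\nu u|\le\log^2u\}.$$

**Lemma 10.** *There is a set $\mathcal G$ of trajectories, with $\Lambda(\mathcal G^c)<\infty$, that has the following property. If $\omega\in\mathcal G$ and both $(u,\omega(u))$ and $(u',\omega(u'))$ lie in $\mathcal Z$, then*
$$|u-u'|+|\omega(u)-\omega(u')|\le\log^4u .$$

*Proof.* Let $\zeta$ be the first time $u$ with $(u,\omega(u))\in\mathcal Z$. By (8) and (11), for large $n$,
$$\Lambda(n\le\zeta<n+1)\le Cn^\kappa e^{\log^2(n+1)} .$$
Fix a large $n_0$. Put $\omega$ in $\mathcal G^c$ in either of two cases:

- $\zeta<n_0$;
- $\zeta\in[n,n+1)$ for some $n\ge n_0$, and the underlying walk, restarted at time $\zeta$, realizes the event in (5) with $s_0=\log^3n$.

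By the strong Markov property,
$$\Lambda(\mathcal G^c)\le C+C\sum_nn^\kappa e^{\log^2(n+1)-c\log^3n}<\infty .$$

Let $\omega\in\mathcal G$ have $\zeta\in[n,n+1)$, and suppose it is also in $\mathcal Z$ at time $\zeta+s$. By subadditivity,
$$h(\omega(\zeta+s)-\omega(\zeta))\ge\nu s-2\log^2(\zeta+s).$$
If $n_0$ is large, the right side exceeds $\nu's$ for all $s\ge\log^3n$. Since $\omega\in\mathcal G$, it follows that $s<\log^3n$, and then that $h(\omega(\zeta+s)-\omega(\zeta))\le\nu'\log^3n$. So all visits of $\omega$ to $\mathcal Z$ lie within distance $C\log^3n$ of each other. For large $n_0$ this is at most $\log^4n$. ∎

### 4.3. Transfer to the branching walk

On $\{M>0\}$ put $T=\nu^{-1}\log M$.

**Lemma 11.** *Fix $\varepsilon\in(0,1]$. A.s. on $\{M>0\}$ there are finite $N$ and $t_0$ such that, whenever $t\ge t_0$, $|u-t-T|\le\varepsilon/2$ and $D\subset\mathbb Z^d\setminus W$,*
$$\mu_t(D)\ge\Pi(\mathrm{Stay}_\varepsilon(u,D))-N.\tag{12}$$
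*If in addition $D\subset\{h>\nu't\}$, then*
$$\Pi(\mathrm{Stay}_\varepsilon(u,D))\le\mu_t(D)\le\Pi(\mathrm{Hit}_\varepsilon(u,D)\cap\mathcal G).\tag{13}$$

*Proof.* By Lemma 8, $\ell_w(s)\sim M\psi(w)e^{\nu s}/\nu$. So every point $(\ell,S)\in\Pi_w$ is used, at a real time $s$ with $\ell_w(s)=\ell$, and $s'-s\to T$ as $\ell\to\infty$.

Apart from the initial particle before its first visit to $W$, the particles outside $W$ at time $t$ correspond one-to-one to the trajectories with $\omega(t+s'-s)\ne\dagger$. The position of such a particle is $\omega(t+s'-s)$.

Call a trajectory *exceptional* if $|s'-s-T|>\varepsilon/2$ or $\omega\notin\mathcal G$. The number $N$ of exceptional trajectories is finite. For all other trajectories, $t+s'-s\in[u-\varepsilon,u+\varepsilon]$. This proves (12). Single walks are slow, so for large $t$ the initial walk and the exceptional trajectories contribute to no term in (13). This proves (13). ∎

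The shift $T$ depends on $\Pi$. This causes no difficulty, because we apply Lemma 11 pathwise to almost sure statements about $\Pi$.

## 5. The outer radius

Put $g(t)=\nu t+\kappa\log t+f(t)$ for $t\ge1$, and $g(t)=g(1)$ for $t<1$. The function $g$ is nondecreasing.

### Theorem 1(a), convergent case, and the first claim of Theorem 4

We do not use (L) here. Replacing $f$ by $\min(f,2\log t)$, we may assume $g(t)\sim\nu t$. For $k\in\mathbb N$ let $B_k$ be the set of trajectories with $h(\omega(u))>g(u-k)$ for some $u$. By (8) and (11), for a large $n_0$,
$$\Lambda(B_k)\le C_k+\sum_{n\ge n_0}\Lambda\big(\mathrm{Hit}_1(n,\{h>g(n-1-k)\})\big)\le C_k+C_k\sum_{n\ge n_0}e^{-f(n-1-k)}<\infty .$$
So a.s. $\Pi(B_k)<\infty$ for all $k$.

By Lemma 8, $\sup_se^{-\nu s}\ell_w(s)<\infty$ a.s., also when $M=0$. Hence there is a random $k$ such that $s'-s\le k$ for all points that are used. Suppose that, at a large time $t$, a particle is at $x$ with $h(x)>g(t)$. Either it follows the initial walk, or $x=\omega(u)$ for its trajectory $\omega$ and some $u\le t+k$. In the second case $\omega\in B_k$. So only finitely many walks are involved. Each is slow, so $R_t^+\le g(t)$ for all large $t$. ∎

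### Theorem 1(a), divergent case

Fix $k\in\mathbb N$ and a large constant $L'$. For large $n$ put $u_n=nL'$ and
$$D_n=\mathcal C_U\cap\{g(u_n+k)<h\le g(u_n+k)+L\},\qquad E_n=\mathrm{Stay}_1(u_n,D_n).$$
By (8) and (11), $\Lambda(E_n)\ge c_ke^{-f(u_n+k)}$. Since $f$ is monotone, $\sum_n\Lambda(E_n)=\infty$.

If $\omega\in E_n\cap E_m$ with $m>n$, and $L'$ is large, then
$$h(\omega(u_m)-\omega(u_n+1))\ge\nu(u_m-u_n)-L>\nu'(u_m-u_n).$$
Apply the Markov property at time $u_n+1$ and (5) with $s_0=L'$. For large $L'$, the sets $E_n'=E_n\setminus\bigcup_{m>n}E_m$ satisfy $\Lambda(E_n')\ge\frac12\Lambda(E_n)$. They are disjoint, so a.s. $\Pi(E_n)\ge1$ for infinitely many $n$.

This holds a.s. for all $k$ at once. On $\mathcal I$ choose $k\ge-T$ and put $t_n=u_n-T$. By (13), $R^+_{t_n}(U)>g(u_n+k)\ge g(t_n)$ for infinitely many $n$. ∎

### Theorem 1(b)

Let $c_-$ and $c_+$ be the lower and upper limits of $\rho^{-\kappa}e^\rho\psi(D_U(\rho))$ as $\rho\to\infty$. They are positive and finite by (8). For $d\ge2$ both equal $c_U$, by (9). We show that the lower limit in (b) lies between $\log(c_-M)$ and $\log(c_+M)$.

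For $y\in\mathbb R$ put
$$D(u)=D_U\big(\nu u+\kappa\log(\nu u)-\log\log u+y\big).$$
The limit points of $e^{\nu u}\psi(D(u))/\log u$ lie in $[c_-e^{-y},c_+e^{-y}]$.

*Lower bound.* Let $y<\log c_-$. By (11), there is $\gamma>1$ such that, for all small $\varepsilon$ and large $u$,
$$\mathbb P\big(\Pi(\mathrm{Stay}_\varepsilon(u,D(u)))=0\big)\le u^{-\gamma}.$$
By Borel–Cantelli, these counts are positive for all large $u\in\varepsilon\mathbb Z$. Given $t$, take $u\in\varepsilon\mathbb Z$ nearest to $t+T$ and apply (13). The lower limit is then at least $y+\log M-\nu\varepsilon/2$. Let $\varepsilon\downarrow0$ and $y\uparrow\log c_-$.

*Upper bound.* Let $y>\log c_+$. Choose $\gamma\in(0,1)$ and $\varepsilon$ so that $\Lambda(\mathrm{Hit}_\varepsilon(u,D(u)))\le\gamma\log u$ for large $u$. Choose $\delta>0$ with $(1+\delta)\gamma<1$, and put $u_n=n^{1+\delta}$. Split $D(u_n)$ into
$$D_n'=D(u_n)\cap\{h\le\nu u_n+(\kappa+2)\log u_n\}\quad\text{and}\quad D_n''=D(u_n)\setminus D_n' .$$
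We have $\Lambda(\mathrm{Hit}_\varepsilon(u_n,D_n''))\le Cu_n^{-2}$. So a.s. these sets contain no point of $\Pi$ for large $n$.

By Lemma 10, the sets $\mathrm{Hit}_\varepsilon(u_n,D_n')\cap\mathcal G$ are pairwise disjoint for large $n$. The events that they contain no point of $\Pi$ are therefore independent. Their probabilities are at least $n^{-(1+\delta)\gamma}$, so infinitely many of them occur.

By (13), $\mu_{u_n-T}(D(u_n))=0$ for infinitely many $n$. So the lower limit is at most $y+\log M$. Let $y\downarrow\log c_+$. ∎

## 6. The inner radius: proof of Theorem 1(c)

For $y\in\mathbb R$ put
$$\beta(u)=\nu u-\kappa\log(\nu u)-\log\log u+y,\qquad\gamma_0=a_Ue^{-y}.$$
If $|u-t-T|\le\varepsilon/2$, then as $t\to\infty$,
$$\big|\beta(u)-\big(\nu t-\kappa\log(\nu t)-\log\log t\big)-\log(a_UM/\gamma_0)\big|\le\nu\varepsilon/2+o(1).\tag{14}$$
Each step below compares $R^-_t(U)$ with $\beta(u)$ for a range of $\gamma_0$. The stated conclusion then follows from (14), by letting $\varepsilon\downarrow0$ and letting $\gamma_0$ tend to the endpoint of that range.

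**Step 1: a union bound.** Let $1<\gamma<\gamma_0$. By Lemma 6 there is $h_0=h_0(\varepsilon)>\max_Wh$ such that, for large $u$ and all $x\in\mathcal C_U$ with $h_0\le h(x)\le\beta(u)$,
$$e^{\nu u}\psi(x)\ge(1-\varepsilon)\,a_U(\nu u)^{-\kappa}e^{\nu u-h(x)}=(1-\varepsilon)\,\gamma_0\,e^{\beta(u)-h(x)}\log u .$$
Let $p_k(u)$ be the probability that $\Pi(\mathrm{Stay}_\varepsilon(u,\{x\}))\le k$ for at least one such $x$.

A Poisson variable of mean $\lambda$ is at most $k$ with probability at most $C_{k,\varepsilon}e^{-(1-\varepsilon)\lambda}$. Use (11) and sum over the shells $\{j\le\beta(u)-h<j+1\}$. For all small $\varepsilon$ and every $k$, we get
$$p_k(u)\le C_{k,\varepsilon}\,u^{d-1}\sum_{j\ge0}u^{-\gamma e^j}\le C_{k,\varepsilon}\,u^{d-1-\gamma}.\tag{15}$$
By Lemma 8, the finitely many sites with $h<h_0$ are occupied at all large times, a.s. on $\mathcal I$.

**Step 2: lower bounds.** Let $\gamma_0>d$ and take $\gamma\in(d,\gamma_0)$. Then (15) is summable over large $u\in\varepsilon\mathbb Z$, for every $k$. Apply Borel–Cantelli for all $k$, and then (12) with $k=N$. For all large $t$ we get $R_t^-(U)>\beta(u)$, where $u\in\varepsilon\mathbb Z$ is nearest to $t+T$. Hence
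$$\liminf\Delta_t\ge\log(a_UM/d).$$

Now let $d\ge2$ and $\gamma_0>d-1$, and take $\gamma\in(d-1,\gamma_0)$. With the same choice of $u$,
$$\mathbb P\big(\mathcal I,\ R_t^-(U)\le\beta(u)\big)\le\mathbb P\big(\mathcal I,\ \max(|T|,N)>k\big)+\sum_{u'\in\varepsilon\mathbb Z,\ |u'-t|\le k+1}p_k(u')+o(1).$$
Let $t\to\infty$ and then $k\to\infty$. We conclude that, for every $\delta>0$,
$$\mathbb P\Big(\mathcal I,\ \Delta_t<\log\frac{a_UM}{d-1}-\delta\Big)\to0.\tag{16}$$

**Step 3: sites of low intensity.** Let $\gamma>\gamma_0$. Choose a nonempty open $U'\subset U$ with $e^{-y}\sup_{U'}a<\gamma$. By Lemma 6 and (11), for all small $\varepsilon$ and large $u$,
$$\Lambda(\mathrm{Hit}_\varepsilon(u,\{x\}))\le\gamma\log u\qquad\text{if }x\in\mathcal C_{U'}\text{ and }\beta(u)-\varepsilon\le h(x)\le\beta(u).$$
For such a pair $(u,x)$ put
$$O(u,x)=\big\{\Pi(\mathrm{Hit}_\varepsilon(u,\{x\})\cap\mathcal G)=0\big\}.$$
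These events have three properties.

- $\mathbb P(O(u,x))\ge u^{-\gamma}$.
- The set $[u-\varepsilon,u+\varepsilon]\times\{x\}$ lies in $\mathcal Z$. By Lemma 10, a family of events $O(u_i,x_i)$ is independent if $|x_i-x_j|>\log^4(u_i+1)$ for all $i\ne j$, since the corresponding sets of trajectories are disjoint.
- By (13), a.s. on $\mathcal I$ and for large $t$, the event $O(u,x)$ implies $\mu_t(x)=0$ whenever $|u-t-T|\le\varepsilon/2$. It therefore implies $R_t^-(U)\le\beta(u)$.

**Step 4: upper bound on the lower limit.** Let $\gamma_0<\gamma<d$. For $x$ far from the origin define $u_x$ by $\beta(u_x)=h(x)$. Then $u_x\sim h(x)/\nu$.

For large $j$, the set $\mathcal C_{U'}\cap\{4^j<h\le2\cdot4^j\}$ has at least $c4^{jd}$ sites. Choose greedily at least $c4^{jd}j^{-5d}$ of them, at mutual distances at least $j^5$. Sites chosen for indices $j<j'$ are at distance at least $c4^{j'}$. So the events $O(u_x,x)$, over all chosen sites, are independent. The sum of their probabilities is at least
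$$c\sum_j4^{j(d-\gamma)}j^{-5d}=\infty .$$
Hence infinitely many of them occur. Taking $t=u_x-T$ gives $\liminf\Delta_t\le\log(a_UM/d)$.

**Step 5: upper bound on the upper limit.** Let $d\ge2$ and $\gamma_0<\gamma<d-1$. By Lemma 7(ii), the set $\mathcal C_{U'}\cap\{\beta(u)-\varepsilon\le h\le\beta(u)\}$ has at least $cu^{d-1}$ sites for large $u$. Choose at least $cu^{d-1}(\log u)^{-5d}$ of them, at mutual distances at least $\log^5u$.

The probability that none of the corresponding independent events $O(u,x)$ occurs is at most
$$\exp\big(-cu^{d-1-\gamma}(\log u)^{-5d}\big).$$
This is summable over large $u\in\varepsilon\mathbb Z$. Hence $R_t^-(U)\le\beta(u)$ for all large $t$, where $u\in\varepsilon\mathbb Z$ is nearest to $t+T$. Thus $\limsup\Delta_t\le\log\frac{a_UM}{d-1}$ a.s. on $\mathcal I$.

Together with (16), this proves the convergence in probability. Along a subsequence the convergence is almost sure, so the upper limit equals $\log\frac{a_UM}{d-1}$. ∎

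## 7. The remaining proofs

### Proof of Corollary 2

The support function of $\{h\le\rho\}$ equals $\rho$ at every $r\in\mathcal R$, and every unit vector is $r/|r|$ for some $r\in\mathcal R$. So if $h(x)\ge\rho>0$, the distance from $x$ to $\{h\le\rho\}$ is $\max_{r\in\mathcal R}(\langle r,x\rangle-\rho)/|r|$. Hence
$$\frac{h(x)-\rho}{|r(x)|}\le\operatorname{dist}(x,\{h\le\rho\})\le\frac{h(x)-\rho}{r_*}.$$
Given $\varepsilon>0$, choose $U$ so that $|r(\theta)|\le r_*+\varepsilon$ on $U$. All sites with $h<R_t^-$ are occupied. Therefore, on $\mathcal I$ and for large $t$,
$$\frac{R_t^+(U)-\nu t}{r_*+\varepsilon}\le\mathsf d_t\le\frac{\max(R_t^+-\nu t,\ \nu t-R_t^-,\ 0)}{r_*}+C .$$
By Theorem 1(a) and (b), both $(R_t^+(U)-\nu t)/\log t$ and $(R_t^+-\nu t)/\log t$ have lower limit $\kappa$ and upper limit $\kappa+1$. By Theorem 1(c), $\nu t-R_t^-\le(\kappa+o(1))\log t$. Let $\varepsilon\downarrow0$. ∎

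### Proof of Theorem 3

Let $D_t=\{F_t>0\}$. On $D_t$ we have $\psi\le Ce^{-\nu t}$. So by Lemma 6, $D_t\subset\{h>\nu't\}$ for large $t$. We treat the events $\{M=0\}$ and $\{M>0\}$ separately.

*The event $\{M=0\}$.* Fix $\delta>0$. Call a departure from $w$ at time $s$ *light* if $\mu_{s-}(w)\le\delta\psi(w)e^{\nu s}$. Departures from $w$, marked by their paths, have compensator $\mu_{s-}(w)\,ds\otimes n_w$. So the expected number of light departures whose path is in $D_t$ at time $t$, without having returned to $W$, is at most
$$\delta\,\Lambda(\omega(t)\in D_t)=\delta e^{\nu t}\psi(D_t)\le C\delta .$$
On $\{M=0\}$, all but finitely many departures are light, by Lemma 8. Since single walks are slow, $\limsup_t\mathbb P(M=0,\ \mu_t(D_t)>0)\le C\delta$. Letting $\delta\downarrow0$ proves (3) for $E\cap\{M=0\}$.

*The event $\{M>0\}$.* Fix $\varepsilon\in(0,1]$ and $\tau\in\varepsilon\mathbb Z$, and put
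$$E_\tau=E\cap\{M>0\}\cap\{-\varepsilon/2\le T-\tau<\varepsilon/2\}.$$
Set $F_t(\dagger)=0$. Let $F_t^+(\omega)$ be the maximum of $F_t(\omega(u))$ over $|u-t-\tau|\le\varepsilon$. Let $F_t^-(\omega)=F_t^+(\omega)$ if $\omega$ is constant on this interval, and $F_t^-(\omega)=0$ otherwise.

Apply (13) and (11) to the level sets of $F_t$, and integrate over the level. We obtain
$$\Pi(F_t^-)\le\langle\mu_t,F_t\rangle\le\Pi(F_t^+)\quad\text{a.s. on }E_\tau\text{ for large }t,$$
$$e^{-C\varepsilon}e^{\nu\tau}\lambda_t\le\Lambda\big(1-e^{-F_t^\pm}\big)\le e^{C\varepsilon}e^{\nu\tau}\lambda_t .$$

We claim that, for every event $E'$ of the construction in §4.1,
$$\mathbb E\big[1_{E'}e^{-\Pi(F_t^\pm)}\big]-\mathbb P(E')\exp\big(-\Lambda(1-e^{-F_t^\pm})\big)\to0.\tag{17}$$
By approximation, we may assume that $E'$ depends only on the initial walk and on the points of the $\Pi_w$ and $\Pi'_w$ with $\ell\le n$. Those points give finitely many trajectories, which contribute nothing to $\Pi(F^\pm_t)$ for large $t$ because single walks are slow. The remaining points are independent of $E'$. The formula for the Laplace functional of a Poisson process now gives (17).

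On $E_\tau$ we have $M=e^{\nu\tau+O(\varepsilon)}$, and $\lambda_t$ is bounded. Also $\sup_{z\ge0}|\exp(-ze^{\delta})-\exp(-z)|\le|\delta|$ for all real $\delta$. So (17) gives
$$\limsup_{t\to\infty}\Big|\mathbb E\big[1_{E_\tau}\big(e^{-\langle\mu_t,F_t\rangle}-e^{-M\lambda_t}\big)\big]\Big|\le C\varepsilon\,\mathbb P(E_\tau),$$
with $C$ independent of $\tau$. Sum over $\tau$ by dominated convergence and let $\varepsilon\downarrow0$. This proves (3).

*Part (a).* Put $\rho_t=\nu t+\kappa\log(\nu t)$, so that $\rho_t^\kappa e^{-\rho_t}\sim e^{-\nu t}$. Take $F_t(x)=F(\theta(x),h(x)-\rho_t)$, with $F\ge0$ continuous and compactly supported. By (9), $\lambda_t\to\int(1-e^{-F})\,a\,e^{-y}\,d\sigma\,dy$. So (3) gives convergence of the Laplace functionals, jointly with $M$.

Next take $F_t=\infty$ on $D_U(\rho_t+y)$ and $F_t=0$ elsewhere. Then
$$\mathbb P\big(E,\ R_t^+(U)\le\rho_t+y\big)\to\mathbb E\big[1_E\exp(-c_UMe^{-y})\big].$$
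The Gumbel law follows by partitioning $\mathcal I$ into events on which $\log M$ lies in a short interval, and using monotonicity in $y$.

*Part (b).* Take the last choice of $F_t$ with $U=\Sigma$. It is admissible for all $d$ by (8). By Lemma 8, $M=0$ a.s. Hence $\mathbb P(R_t^+\le\rho_t+y)\to1$ for every $y$. ∎

### Proof of Theorem 4

The first claim was proved in §5. Since $R_t^-\le\max(R_t^+,0)+C$, it gives $\limsup R_t^-/t\le\nu$.

For the lower bound, keep only the first $n$ children at each branching. For large $n$ this subpopulation is supercritical and satisfies (L). Its Malthusian parameter $\nu_n$ satisfies $\nu_n\le\nu$ and $\nu_n\to\nu$. Its gauge $h_n$, the support function of $\{H\le\nu_n\}$, satisfies $h_n\le h$.

Apply Theorem 1(c) to the subpopulation. Since $h_n\le h$, the event $E=\{\liminf R_t^-/t\ge\nu_n\}$ has positive probability under each $\mathbb P_w$, $w\in W$. If the descendants of any one particle realize $E$, then so does the whole population. By (Z), $E$ holds a.s. on $\mathcal I$. Let $n\to\infty$. ∎

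## References

[AH] S. Asmussen, H. Hering, Strong limit theorems for general supercritical branching processes with applications to branching diffusions, *Z. Wahrsch. Verw. Gebiete* 36 (1976), 195–212.

[BBC] V. Bansaye, T. Berah, B. Cloez, Strong law of large numbers and $L\log L$ condition for supercritical branching processes, arXiv:2503.03324.

[Bo] S. Bocharov, Fluctuations of the rightmost particle in the catalytic branching Brownian motion, arXiv:2008.02253.

[B15a] E. Vl. Bulinskaya, Complete classification of catalytic branching processes, *Theory Probab. Appl.* 59 (2015), 545–566.

[B15b] E. Vl. Bulinskaya, Strong and weak convergence of the population size in a supercritical catalytic branching process, *Doklady Math.* 92 (2015), 714–718.

[B18] E. Vl. Bulinskaya, Spread of a catalytic branching random walk on a multidimensional lattice, *Stochastic Process. Appl.* 128 (2018), 2325–2340; arXiv:1606.01285.

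[B19] E. Vl. Bulinskaya, Fluctuations of the propagation front of a catalytic branching walk, *Teor. Veroyatnost. i Primenen.* 64 (2019), 642–670; arXiv:1908.05100.

[CH] Ph. Carmona, Y. Hu, The spread of a catalytic branching random walk, *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014), 327–351.

[EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[HK] P. Hebbar, L. Koralov, Distribution of particles near the front in supercritical branching Brownian motion with compactly supported branching, arXiv:2601.10833.

[LS] S. Lalley, T. Sellke, Traveling waves in inhomogeneous branching Brownian motions. I, *Ann. Probab.* 16 (1988), 1051–1062.

[N] Y. Nishimori, Limiting distributions for particles near the frontier of spatially inhomogeneous branching Brownian motions, arXiv:2104.13063.

[NS] Y. Nishimori, Y. Shiozawa, Limiting distributions for the maximal displacement of branching Brownian motions, arXiv:1903.02851.

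[NSp] P. Ney, F. Spitzer, The Martin boundary for random walk, *Trans. Amer. Math. Soc.* 121 (1966), 116–132.
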